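# Stability of FIFO input-queued switches under general arrivals and the large scale validity of the saturation rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper, we study the stability of the $N\times N$ packet switch with one FIFO queue per input, uniform destinations and random contention resolution. Its capacity is customarily identified with its saturation throughput $\gamma_N\to2-\sqrt2$, an identification that has been justified for Bernoulli arrivals. We extend it, for large switches, to general traffic. For arbitrary stationary ergodic arrivals, dependent in time and across inputs, we prove that every input with rate below $\gamma_N-\varepsilon_N$ is stable, even if the others are overloaded. The sequence $\varepsilon_N\to0$ does not depend on the traffic. Under a bound on expected bursts, which covers batch, Markov-modulated and regulated sources, we prove that the threshold is exactly $\gamma_N$ for all sufficiently large $N$. The proof uses a monotonicity property of hazard rates to compare what an idle slot costs to one input with what it costs to the whole switch.

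## 1 Introduction

The simplest way to buffer a crossbar switch is to place one first-in-first-out (FIFO) queue at each input. In each time slot, the packets at the heads of the queues request their outputs, and each output accepts one of them. A packet that loses holds back all those behind it, an effect known as *head-of-line blocking*.

The classical analysis of this effect, by Karol et al. (1987), assumes that all queues are permanently backlogged. With independent uniform destinations, each input is then served at a rate $\gamma_N$, the *saturation throughput*, which approaches $2-\sqrt2\approx0.586$ for large switches. This is the origin of the familiar statement that such a switch carries 58.6% of its line rate.

That statement, however, concerns a switch fed by arrivals. It relies on the *saturation rule*, which asserts that the queues are stable whenever their arrival rates are below $\gamma_N$. The rule requires proof. An unstable switch need not have all its inputs backlogged, and those that alternate between activity and idleness could conceivably harm a backlogged input more than they would in saturation. The usual comparison arguments do not exclude this, since delaying one packet may advance some departures and delay others.

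In this paper we prove the rule for large switches and general arrival processes.

### 1.1 Related work

The saturated system appeared in the study of interleaved memories (Baskett and Smith 1976) before it was applied to switching by Karol et al. (1987). Li (1992) and Jacob and Kumar (1995) analyze correlated destinations, which change the saturation throughput itself. We keep destinations independent and generalize the arrival times.

The closest work is Jacob and Kumar (2001). They establish that the saturation throughput gives a sufficient condition for stability when arrivals are Bernoulli, in a model with two priority classes. We do not use their result, and we claim no novelty for independent Bernoulli sources with all rates below $\gamma_N$. To our knowledge, the question has remained open for general arrivals.

For stationary ergodic input, Baccelli and Foss (1995) proved the saturation rule for *monotone separable* networks. The switch is not monotone. Suppose input 1 holds packets for outputs $1,2$, in this order, and input 2 holds one packet for output $1$. If input 2 wins the contention, the switch takes three slots to empty. If its packet arrives one slot later, two slots suffice. The general throughput results of McKeown et al. (1999) and Dai and Prabhakar (2000) concern virtual output queues, where head-of-line blocking is absent.

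The saturated switch is also the *repeated balls-into-bins* process of Becchetti et al. (2015), and our Lemma 2 sharpens their count of empty bins. Cancrini and Posta (2018) prove propagation of chaos for it on finite horizons and give a stationary second moment identity. We use versions of both. Its mixing time is studied in Cancrini and Posta (2020). We also borrow second class particles from interacting particle systems (Liggett 1999), the sign argument of Kaluza (1928) from renewal theory, and drift and averaging arguments from Meyn and Tweedie (2009).

### 1.2 Main contributions

Our first result is that the 58.6% figure is a guarantee for *each input separately*, under *any* stationary ergodic arrivals. There is a universal sequence $\varepsilon_N\to0$ such that an input with rate below $\gamma_N-\varepsilon_N$ is stable. No independence, mixing or second moment condition is imposed, and the rates of the other inputs are unrestricted.

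Our second result removes the error term. Suppose that, given the past, the expected number of arrivals to an input in any window exceeds its unconditional mean by at most $b$. Then for every $N\ge N_0(b)$, the switch is stable whenever all rates are below $\gamma_N$. It is unstable when their average exceeds $\gamma_N$, so the saturation rule is *exact* at these finite sizes.

Both results, stated in Theorem 2, concern large switches. We do not compute $N_0(b)$ or $\varepsilon_N$, and we do not settle small sizes.

### 1.3 Organization of the paper

Section 2 presents the model. In Section 3 we express the total throughput in terms of idle slots and state some congestion estimates. Section 4 analyzes the cost of an idle slot, and Section 5 describes the switch as seen from an empty input. The main theorems are in Section 6, followed by examples in Section 7 and conclusions in Section 8. Technical estimates are proved in the Appendix.

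## 2 Preliminaries and notation

### 2.1 The switch

Inputs are denoted by $i,j$ and outputs by $\beta$, all in $\{1,\dots,N\}$. For each input and slot, let $\omega_i(t)$ be a uniform output and $U_i(t)$ a uniform *mark* in $[0,1]$. These variables are independent of each other and of the arrivals.

At the start of slot $t$, input $i$ holds $L_i(t)$ packets. It is *blocked at $\beta$* if it requested $\beta$ unsuccessfully in slot $t-1$, and *free* otherwise. The state $Z_t$ records this information for all inputs.

In slot $t$, each blocked input repeats its request, and each free nonempty input makes a *fresh* request to $\omega_i(t)$. Each requested output serves the contender with the largest mark. If $S_i(t)\in\{0,1\}$ indicates service and $A_i(t)\in\mathbb Z_+$ counts arrivals, then
$$L_i(t+1)=L_i(t)-S_i(t)+A_i(t).$$
We allow $L_i=\infty$, in which case the input is *saturated*.

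Let $Q_\beta(t)$ be the number of inputs blocked at $\beta$, let $a_\beta(t)$ be the number of fresh requests to $\beta$, and put $X_\beta(t)=Q_\beta(t)+a_\beta(t)$. Denote their sums over $\beta$ by $R_t$, $F_t$ and $K_t=R_t+F_t$. Let $B_t=\sum_iS_i(t)$ be the number of requested outputs. Then
$$Q_\beta(t+1)=(X_\beta(t)-1)^+,\qquad R_{t+1}=K_t-B_t.\tag{1}$$
Every output with a blocked input has just served another input, so
$$R_t+\#\{\beta:Q_\beta(t)>0\}\le N.\tag{2}$$
We only consider states that satisfy (2).

When all inputs are saturated, $Q(t)$ is a finite Markov chain. It can reach $0$ and stay there, since the fresh requests may all go to distinct outputs with no blocked input. Hence $\mathrm E B_t/N$ converges geometrically to a constant $\gamma_N$, the *saturation throughput*.

We write $\mathrm P_z,\mathrm E_z$ for the switch started at $z$ and fed by an *arbitrary deterministic* arrival sequence, with infinite values allowed. This includes switches in which some inputs are removed, or become saturated at time 1. The constants $c,C>0$ are absolute and may change between lines. A term $o(1)$ tends to zero as $N\to\infty$, uniformly in the state and the arrivals, but may depend on a fixed horizon $T$. "Large $N$" means larger than an absolute constant.

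We use two standard facts. For $F\le N$, the laws $\mathrm{Bin}(F,1/N)$ and $\mathrm{Poisson}(F/N)$ are within $1/N$ in total variation. For a function $g$ of independent variables, the Efron–Stein inequality gives $\operatorname{Var}g\le\frac12\sum_l\mathrm E(g-g^{(l)})^2$, where $g^{(l)}$ is obtained by resampling the $l$-th variable (Boucheron et al. 2013).

### 2.2 Arrivals and stationary regimes

**Assumption 1.** The sequence of vectors $A(t)=(A_i(t))_i$, $t\in\mathbb Z$, is stationary and ergodic, with finite rates $\lambda_i=\mathrm EA_i(0)$.

This assumption is in force throughout. For the exact threshold we add the following one, where $A_j[m]=\sum_{t=0}^{m-1}A_j(t)$.

**Assumption 2.** There is $b\ge0$ such that, for all $j$ and $m$,
$$\mathrm E\big[A_j[m]\mid A(s),\,s<0\big]\le0.586\,m+b.$$

The constant $0.586$ is slightly larger than $2-\sqrt2$. The burst condition of Section 1.2 implies Assumption 2 when all rates are at most $0.586$.

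**Definition 1.** Input $i$ is *stable* if, from every initial state with finite queues,
$$\lim_{M\to\infty}\limsup_{T\to\infty}\frac1T\sum_{t<T}\mathrm P(L_i(t)>M)=0.$$
The switch is stable if all its inputs are.

The pair $(Z_t,(A(t+s))_{s\ge0})$ is a Markov chain. A *stationary regime* is an invariant law of this chain whose second marginal is the law of the arrivals. Queues may be infinite in such a regime. We write $\theta_i=\mathrm ES_i(0)$ for its throughputs.

### 2.3 Probes

A *probe* is a fictitious saturated input that has no effect on the switch or on other probes. It draws independent uniform destinations and repeats each request until it is served. We use two kinds:

- A *fair* probe has its own independent marks, and is served when its mark exceeds those of all real contenders.
- A *yielding* probe is served only when no real input requests its output.

For either kind, let $c_T$ be the expected number of services in slots $0,\dots,T-1$ of a probe that starts in slot 0, minus that of a probe that starts in slot 1. We call $c_T$ the *cost of an idle slot*.

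**Lemma 1.** *For both kinds of probe, $c_T\ge0$.*

*Proof.* Give the two probes the same mark in each slot, and give their $n$-th packets the same destination. For a given destination, the slot of service is a nondecreasing function of the slot of the first request. By induction on $n$, the probe that starts first never completes its $n$-th packet later than the other. ∎

## 3 Total throughput and congestion estimates

### 3.1 A balance equation for the switch

Fix blocked counts $Q=(Q_\beta)$ with sum $R$. Suppose that $f\le N-R$ inputs make fresh requests in slot 0, and that all inputs are saturated from time 1 on. For this system define
$$w(Q,f)=\sum_{t\ge0}(\mathrm EB_t-N\gamma_N),$$
and for $f<N-R$ put $\Gamma(Q,f)=w(Q,f+1)-w(Q,f)$.

The law of the request counts in this system does not depend on which contender each output serves. We may therefore give the lowest priority to the input that distinguishes $f+1$ from $f$. It then acts as a yielding probe attached to the other $N-1$ inputs, which make $R+f$ requests in slot 0. Thus
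$$\Gamma(Q,f)=\lim_{T\to\infty}c_T^{\rm yield}\ge0.\tag{3}$$

**Proposition 1 (Total throughput).** *In every stationary regime,*
$$\sum_j\theta_j=N\gamma_N-\mathrm E\sum_{f=F_0}^{N-R_0-1}\Gamma(Q(0),f)\le N\gamma_N.\tag{4}$$

*Proof.* Put $W(Q)=w(Q,N-R)$. Conditioning on the first slot gives
$$\mathrm E[B_0+W(Q(1))\mid Z_0]=N\gamma_N+w(Q(0),F_0).$$
Subtract $W(Q(0))$, take expectations and telescope. ∎

The inner sum in (4) has one term for each empty input.

### 3.2 Estimates valid for all arrival sequences

The results of this subsection are proved in Appendix A.1. The first says that about a third of the outputs are unrequested, whatever the past.

**Lemma 2.** $\mathrm P_z(B_0>0.697N)=o(1)$ *and* $\mathrm P_z(B_1>0.664N)=o(1)$.

We will follow two *tracers*, each of which is an input or a yielding probe. For a tracer blocked at $\beta$ let $n(t)=Q_\beta(t)$, and otherwise let $n(t)=0$. If $n,n'$ correspond to the two tracers, we measure congestion by
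$$\Phi(t)=\frac1N\sum_\beta(3/2)^{Q_\beta(t)},\qquad\Psi(t)=\Phi(t)+(3/2)^{n(t)}+(3/2)^{n'(t)}.$$
From now on $q=0.93$.

**Lemma 3.** *Let $N$ be large.*

*(i) For each $\beta$, the variable $Y_k=\prod_{t<k}(3/2)^{a_\beta(t)-1}$ satisfies $\mathrm E_zY_k\le Cq^k$.*

*(ii) If $E_k$ is an event determined by $Z_{T-k}$, for $0\le k\le T$, then*
$$\mathrm E_z\Big[\Psi(T);\bigcap_kE_k\Big]\le C\sum_{k=0}^T(k+1)q^k\,\mathrm P_z(E_k)+C(T+1)q^T\Psi(0).$$

Since $\Psi$ is bounded for fixed $N$, letting $T\to\infty$ with trivial events $E_k$ shows that
$$\mathrm E\Psi(0)\le C\quad\text{in every stationary regime, with any two inputs as tracers.}\tag{5}$$

**Lemma 4.** *Let the tracers be two yielding probes that start in slots 0 or 1, or two inputs that are saturated from time 1 on. Let $\tau$ be the first time $t\ge1$ at which both are free. There is an absolute $\varrho\in(q,1)$ such that, for large $N$,*
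$$\mathrm P_z(\tau>t)\le C\varrho^t\Psi(0).$$

From time $\tau$ on, the two tracers are exchangeable. Their service indicators therefore satisfy
$$|\mathrm E_z[S(t)-S'(t)]|\le C\varrho^t\Psi(0).\tag{6}$$

These estimates also give a short proof of the classical limit, which we include to keep the argument self-contained.

**Proposition 2.** $\gamma_N=2-\sqrt2+O(1/N)$.

## 4 Large-scale analysis of the cost of an idle slot

We first explain the plan informally. Let $k$ be the fraction of nonempty inputs. We will show that an idle slot costs the idling input at least $1-k/2$ services, up to a small error, while it costs the whole switch less than $1-k/2$. The difference is gained by the other inputs, so a backlogged input should receive at least $\gamma_N$.

### 4.1 Monotone hazard rates in a single queue

In a large switch, a typical output behaves like the auxiliary queue
$$\mathsf X_t=\mathsf Q_t+\mathsf a_t,\qquad\mathsf Q_{t+1}=(\mathsf X_t-1)^+.$$
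Here $\mathsf Q_0$ has finite mean, the $\mathsf a_t$ are Poisson with arbitrary means $\rho_t$, and all these variables are independent. We write $\mathsf E$ for expectation in this queue.

A probe that faces $x$ contenders is blocked with probability $\sigma(x)$. For a fair probe $\sigma(x)=x/(x+1)$, and we set $\kappa=2$. For a yielding probe $\sigma(x)=\mathbf 1_{\{x>0\}}$, and we set $\kappa=1$. In both cases $\sigma$ is nondecreasing and
$$\sigma(x)(x-1)^+=x-\kappa\sigma(x).\tag{7}$$
For $s\le t$ define the measure $\mu_{s,t}$ by
$$\mu_{s,t}(g)=\mathsf E\Big[g(\mathsf Q_t)\prod_{v=s}^{t-1}\sigma(\mathsf X_v)\Big].$$
Its total mass $H(s,t)$ is the probability that a request first made in slot $s$ is still pending at time $t$. Let $m(s,t)$ be its first moment, and let $r_t=m(t,t)=\mathsf E\mathsf Q_t$. Finally, define $d(1),d(2),\dots$ recursively by
$$\sum_{s=1}^td(s)H(s,t)=H(0,t).\tag{8}$$

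**Lemma 5.** *We have $d(t)\ge0$ for all $t$, and*
$$\sum_{t=1}^T(\kappa+r_t)\,d(t)=\mathsf E\mathsf X_0-e_T,\qquad\text{where }0\le e_T\le m(0,T).\tag{9}$$

*Proof.* Write $\mu\succeq\nu$ if $\mu(x')\nu(x)\ge\mu(x)\nu(x')$ for all $x<x'$. This likelihood ratio order is preserved when both measures are multiplied by the same nonnegative function, or mapped by the same nondecreasing function. It is also preserved by convolution with a log-concave law, such as the Poisson law (Karlin 1968). Finally, it is preserved when $\mu$ alone is multiplied by a nonnegative nondecreasing function.

Following the recursion slot by slot gives $\mu_{0,t}\succeq\mu_{s,t}$. Hence, for nondecreasing $g\ge0$,
$$\mu_{s,t}(g)\,H(0,t)\le\mu_{0,t}(g)\,H(s,t).$$
In particular, the oldest request has the smallest hazard rate of service.

Suppose that $d(1),\dots,d(t)\ge0$, which holds for $t=1$. Multiplying by $d(s)$, summing and using (8), we obtain
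$$\sum_{s=1}^td(s)\mu_{s,t}(g)\le\mu_{0,t}(g).\tag{10}$$
If $H(0,t)=0$, both sides of (10) vanish by (8). For $g(x)=\mathsf E\sigma(x+\mathsf a_t)$ we have $\mu_{s,t}(g)=H(s,t+1)$, so (10) says that $d(t+1)\ge0$. This proves the first claim by induction.

Put $e_t=m(0,t)-\sum_{s=1}^td(s)m(s,t)$. Taking $g(x)=x$ in (10) gives $0\le e_t\le m(0,t)$. By (7),
$$m(s,t+1)=m(s,t)+\rho_tH(s,t)-\kappa H(s,t+1).\tag{11}$$
Together with (8), this yields $e_1=\mathsf E\mathsf X_0-(\kappa+r_1)d(1)$ and $e_{t+1}=e_t-(\kappa+r_{t+1})d(t+1)$. Summing gives (9). ∎

### 4.2 The cost for a probe

Given a trajectory of the switch, build the auxiliary queue with the realized rates $\rho_t=F_t/N$, and with $\mathsf Q_0$ distributed as $Q_\beta(0)$ for a uniform $\beta$. The empirical counterpart of $H$ is
$$\widehat H(s,t)=\frac1N\sum_\beta\prod_{v=s}^{t-1}\sigma(X_\beta(v)).$$

**Lemma 6.** *For fixed $T$, the error $\eta=\max_{s\le t\le T}|\widehat H(s,t)-H(s,t)|$ satisfies $\mathrm E_z\eta=o(1)$.*

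The proof is in Appendix A.2.

**Proposition 3 (Cost of an idle slot).** *Fix $T\ge1$ and let $k=K_0/N$. Then*
$$c_T^{\rm fair}\ge1-\frac k2-o(1),\qquad c_T^{\rm yield}\le1-\frac k2-\frac{c\,k^4}{\Phi(0)^2}+Cq^T\Phi(0)+o(1).$$

*Proof.* Condition on all the requests and services of the switch. The largest mark at an output is independent of who holds it. Hence a probe at $\beta$ in slot $v$ is blocked with probability $\sigma(X_\beta(v))$, independently over slots.

Let $f_0(t)$ and $f_1(t)$ be the conditional probabilities of a fresh request in slot $t$, for probes that start in slots 0 and 1. Decomposing on the last fresh request gives $\sum_{s=l}^tf_l(s)\widehat H(s,t)=1$ for $t\ge l$. So $\widehat d=f_1-f_0$ solves (8) with $\widehat H$ in place of $H$.

Each service is followed by a fresh request, so $c_T=1-\mathrm E_z\sum_{t=1}^T\widehat d(t)$. The solution of (8) is a fixed polynomial in the entries of the kernel, which lie in $[0,1]$. Lemma 6 therefore gives
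$$c_T=1-\mathrm E_z\sum_{t=1}^Td(t)+o(1).\tag{12}$$
Since $\mathsf E\mathsf X_0=k$, the fair bound follows from (9) with $\kappa=2$.

For a yielding probe, (9) gives $\sum_{t\le T}d(t)\le1$ and
$$2\sum_{t=1}^Td(t)\ge k-m(0,T)+\sum_{t=1}^T(1-r_t)\,d(t).\tag{13}$$
We estimate the right-hand side in three steps.

First, $r_t=r_0+\sum_{s<t}(\rho_s-H(s,s+1))$. By (1), the same expression with $\widehat H$ equals $R_t/N\le1$. Thus $r_t\le1+T\eta$, and the terms with $t\ge2$ add up to at least $-T\eta$.

Second, $d(1)=H(0,1)$ and $1-r_1=1-k+H(0,1)\ge H(0,1)$. By Cauchy–Schwarz,
$$H(0,1)\ge\frac{k^2}{\mathsf E\mathsf X_0^2}\ge\frac{ck^2}{\Phi(0)}\qquad(k>0).$$
So the term $t=1$ is at least $ck^4/\Phi(0)^2$.

Third, let $\widehat m_t=N^{-1}\sum_\beta Q_\beta(t)\prod_{v<t}\sigma(X_\beta(v))$. By (1) and (7),
$$\mathrm E_z\widehat m_{t+1}=\mathrm E_z\big[\widehat m_t+\rho_t\widehat H(0,t)-\widehat H(0,t+1)\big].$$
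Comparison with (11) gives $\mathrm E_zm(0,T)=\mathrm E_z\widehat m_T+o(1)$. If $\beta$ is requested in every slot before $T$, then $Q_\beta(T)\le(3/2)^{Q_\beta(T)}=(3/2)^{Q_\beta(0)}Y_T$. Lemma 3(i) now gives $\mathrm E_z\widehat m_T\le Cq^T\Phi(0)$.

Substituting these estimates in (13) and (12) completes the proof. ∎

### 4.3 A balance equation for two inputs

Let input 1 be saturated, fix $j\ne1$, and write $\Psi_j$ for $\Psi(0)$ with tracers $1$ and $j$. For a state $z$ and a future arrival sequence, define
$$V_j=\sum_{t\ge0}\mathrm E[S_1(t)-S_j(t)],$$
computed in the switch started at $z$ with $L_j$ replaced by $\infty$. By (6), $V_j$ is bounded for each large $N$.

If $L_j=0$ in $z$, consider also the same sum in the switch where input $j$ is empty in slot 0 and saturated from time 1 on. Let $\Delta_j$ be this sum minus $V_j$.

**Proposition 4 (Advantage of a saturated input).** *For large $N$, every stationary regime with $L_1=\infty$ satisfies*
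$$\theta_1-\theta_j=\mathrm E[\Delta_j;\,L_j(0)=0].\tag{14}$$
*Moreover, for each fixed $T$,*
$$\Delta_j\ge1-\frac{K_0}{2N}-C\varrho^T\Psi_j-o(1).\tag{15}$$

*Proof.* Let $V_j(t)$ be $V_j$ evaluated at $Z_t$ and the arrivals from $t$ on. Given $Z_0$ and the arrivals, the mean of $S_1(0)-S_j(0)+V_j(1)-V_j(0)$ is zero if $L_j(0)>0$, and is $\Delta_j$ otherwise. Stationarity gives (14).

By (6), truncating both sums in $\Delta_j$ to $t<T$ costs at most $C\varrho^T\Psi_j$. We compare each of the two switches with the *reduced* switch, obtained by removing inputs $1$ and $j$ and keeping all other random variables. Attach two fair probes to the reduced switch. They use the initial positions, starting slots, destinations and marks of inputs $1$ and $j$.

Let $J_t$ be the set of other inputs whose states have differed between the full and the reduced switch by time $t$. In slot $t$, the sets of contenders differ at no more than $2|J_t|+2$ outputs. At each of these, only the two winners can be added to $J_t$. Hence $|J_{t+1}|\le5|J_t|+4$, and so $|J_t|<5^t$.

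Call slot $t$ *clean* if inputs $1$ and $j$ do not request the same output, and no member of $J_t$ requests the output of either one in either switch. As long as slots are clean, inputs $1$ and $j$ agree with their probes.

Suppose that all slots before $t$ are clean. We claim that a forbidden coincidence in slot $t$ must involve a fresh request. For $t=0$ this holds because $J_0$ is empty and $j$ is free. For $t\ge1$, suppose input $1$ or $j$ lost at $\beta$ in the clean slot $t-1$. Then the other contenders at $\beta$, and the winner, were the same in both switches. So none of them belongs to $J_t\cup\{1,j\}$, which proves the claim.

There are at most $4|J_t|+1$ possible coincidences, each with conditional probability at most $1/N$. All $T$ slots are therefore clean with probability $1-O(5^T/N)$.

The probe of input 1 is the same in both comparisons, while the probe of input $j$ starts in slot 0 in one and in slot 1 in the other. The truncated difference is thus $c_T^{\rm fair}+o(1)$, computed in the reduced switch. Proposition 3 gives (15). ∎

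## 5 The switch seen from an empty input

Near the threshold, inputs may be empty with arbitrarily small probability. To obtain an exact result we must therefore control congestion *conditionally* on this rare event, which (5) does not do.

We will compare two exponential rates. Congestion built up over $k$ slots has weight of order $0.93^k$, by Lemma 3. We will show that being within $k$ services of emptying is more likely than being empty by a factor of roughly $1.074^k$ at most. The product of the two bases is below 1.

Put $\delta=0.903$ and define $\alpha$ by $e^\alpha\delta=1.074$. Then
$$1.074\,q<1,\qquad\frac{\log(1/\delta)}{\alpha}=\frac{0.10203\ldots}{0.17342\ldots}>0.588.\tag{16}$$

**Lemma 7.** *Let $N$ be large, and let input $j$ be free and saturated at time 0. The number $D$ of slots needed to serve its first packet satisfies $\mathrm E_zD\le2$. Its number $S[k]$ of services in the first $k$ slots satisfies*
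$$\mathrm E_ze^{\alpha S[k]}\ge e^{-\alpha}\delta^{-k}.\tag{17}$$

*Proof.* Let $I_t=\mathbf 1_{\{D>t\}}$ and $p_t=\mathrm E_zI_t$. Let $X_t$ be the number of rivals of the packet in slot $t$, and put $y_t=\mathrm E_z[(X_t-1)I_{t+1}]\ge0$. By (7) and the uniformity of fresh requests,
$$y_t=\mathrm E_z[X_tI_t]-2p_{t+1},\qquad\mathrm E_z[X_{t+1}I_{t+1}]=y_t+\frac1N\mathrm E_z[F_{t+1}I_{t+1}].$$
Since $\mathrm E_zX_0\le K_0/N$, we obtain
$$2p_1\le\frac{K_0}N-y_0,\qquad2p_{t+1}=y_{t-1}-y_t+\frac1N\mathrm E_z[F_tI_t]\quad(t\ge1).\tag{18}$$
Summing and using $F_t\le N$ gives $2\sum_{t=1}^mp_t\le1+\sum_{t=1}^{m-1}p_t$ for every $m$. Hence $\mathrm E_zD\le2$.

Now let $\Sigma=\sum_{t\ge1}\delta^{t-1}p_t$. By (1), $F_t=K_t-K_{t-1}+B_{t-1}$. Summation by parts gives
$$\sum_{t\ge1}\delta^t(y_{t-1}-y_t)\le\delta y_0,\qquad\delta K_0+\sum_{t=1}^{D-1}\delta^t(K_t-K_{t-1})\le\delta N.$$
From (18), and then Lemma 2 with the Markov property,
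$$\begin{aligned}2\Sigma&\le2(1-\delta)p_1+\delta+\frac1N\sum_{t\ge1}\delta^t\,\mathrm E_z[B_{t-1}I_t]\\&\le\delta+0.664\,\delta\Sigma+\big(2(1-\delta)+0.033\,\delta\big)p_1+o(1).\end{aligned}$$
For integers $x\ge0$ we have $x/(x+1)\le(x+2\cdot\mathbf 1_{\{x>0\}})/6$. So $p_1\le(1+2\,\mathrm E_zB_0/N)/6\le0.399+o(1)$. For large $N$ this gives $1.4004\,\Sigma\le0.9926$, and hence $\Sigma\le0.709$. Therefore
$$\mathrm E_z[e^\alpha\delta^D]=1.074\,\big(1-(1-\delta)\Sigma\big)\ge1.074\times0.9312>1.$$

Let $T_n$ be the number of slots needed for $n$ services. The last bound holds from every state in which $j$ is free, so $e^{\alpha n}\delta^{T_n}$ is a submartingale. Stop it at the first $n$ with $T_n\ge k$. This $n$ is at most $S[k]+1\le k+1$, and optional stopping gives (17). ∎

**Proposition 5 (Congestion at idle times).** *Let $N$ be large. Consider a stationary regime in which*
$$\mathrm E\big[A_j[m]\mid Z_0\big]\le0.586\,m+b\quad\text{for all }m.\tag{19}$$
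*Then $\mathrm E[\Psi_j;\,L_j(0)=0]\le C_b\,\mathrm P(L_j(0)=0)$, where $C_b$ depends only on $b$.*

*Proof.* Define
$$u=\mathrm P(L_j(0)=0),\qquad h_t=e^{-\alpha L_j(t)},\qquad G_k=\{L_j(0)+A_j[k]\le k\},$$
and let $\mathcal O$ be the event that $j$ is free at time 0.

Since it was last free, the input has received no service. So $h_0$ and $\mathbf 1_{G_k}$ are bounded by their counterparts at that earlier time. Given the state at a free time and the arrivals, the mean time to the next free time is at most 2, by Lemma 7. Decomposing on the last free time and using stationarity,
$$\mathrm Eh_0\le2\,\mathrm E[h_0;\mathcal O],\qquad\mathrm P(G_k)\le2\,\mathrm P(G_k\cap\mathcal O).\tag{20}$$

Run a copy of the switch with the same random variables, but with $j$ saturated from time 0. Let $S[k]$ count the services of $j$ in this copy, and put
$$\xi_k=h_0\,e^{\alpha(S[k]-A_j[k])}\le e^{\alpha k}.$$
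Then $\xi_k=h_k$, unless $L_j(t)=0$ for some $t<k$.

We first bound $\mathrm Eh_0$. Apply (17) given the state and the arrivals, and then Jensen's inequality given $Z_0$. By (16) and (19),
$$\mathrm E[\xi_m;\mathcal O]\ge e^{\alpha(0.002m-1-b)}\,\mathrm E[h_0;\mathcal O].$$
Choose $m=m(b)$ so that the exponential is at least 4. Then (20) gives
$$2\,\mathrm Eh_0\le\mathrm E\xi_m\le\mathrm Eh_0+me^{\alpha m}u,$$
and hence $\mathrm Eh_0\le me^{\alpha m}u$.

Next, on $G_k$ we have $\sum_{t=0}^kh_t\ge\min(1,\xi_k)\ge e^{\alpha(S[k]-k)}$. By (17),
$$(k+1)\,\mathrm Eh_0\ge e^{-\alpha}\,1.074^{-k}\,\mathrm P(G_k\cap\mathcal O).$$
With (20), this yields $\mathrm P(G_k)\le Cme^{\alpha m}(k+1)\,1.074^k\,u$.

Finally, let $E_k$ be the event $G_k$ shifted to time $T-k$. At most one packet leaves per slot, so $\bigcap_kE_k=\{L_j(T)=0\}$. Apply Lemma 3(ii) given the initial state and the arrivals, take expectations, and let $T\to\infty$:
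$$\mathrm E[\Psi_j;\,L_j(0)=0]\le Cme^{\alpha m}\,u\sum_{k\ge0}(k+1)^2(1.074\,q)^k.$$
The series converges by (16). ∎

## 6 Service guarantee and stability

We now combine the two balance equations.

**Theorem 1 (Service guarantee).** *There are a sequence $\varepsilon_N\to0$ and a function $N_0(b)$ such that the following holds in every stationary regime with $L_1=\infty$.*

*(a) $\theta_1\ge\gamma_N-\varepsilon_N$.*

*(b) If (19) holds for all $j\ne1$ and $N\ge N_0(b)$, then $\theta_1\ge\gamma_N$.*

*Proof.* For small $N$ take $\varepsilon_N=1$. Let $N$ be large and fix $T$. By (3), (6) and Proposition 3, with $k=(R_0+f)/N$,
$$\Gamma(Q(0),f)\le1-\frac k2-\frac{ck^4}{\Phi(0)^2}+C\varrho^T\Phi(0)+o(1).$$
In (4), $k$ runs over $K_0/N,\dots,(N-1)/N$. The average of $k^4$ over this range is at least its average over $0,1/N,\dots,(N-1)/N$, which is bounded away from zero. Hence
$$\sum_f\Gamma(Q(0),f)\le(N-K_0)\Big(1-\frac{K_0}{2N}-\frac c{\Phi(0)^2}+C\varrho^T\Phi(0)+o(1)\Big).$$

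Now $N-K_0=\sum_j\mathbf 1_{\{L_j(0)=0\}}$ and $\Phi(0)\le\Psi_j$. Add (4) to the sum of (14) over $j\ne1$, and use (15). The terms $1-K_0/(2N)$ cancel, leaving
$$N(\theta_1-\gamma_N)\ge\sum_{j\ne1}\mathrm E\Big[\frac c{\Psi_j^2}-C\varrho^T\Psi_j-o(1);\ L_j(0)=0\Big].\tag{21}$$

By (5), this gives $\theta_1\ge\gamma_N-C\varrho^T-o(1)$, uniformly over all arrival laws and regimes. Letting $N\to\infty$ and then $T\to\infty$ proves (a).

For (b), Proposition 5 and Jensen's inequality bound the $j$-th term of (21) from below by
$$\mathrm P(L_j(0)=0)\Big(\frac c{C_b^2}-CC_b\varrho^T-o(1)\Big).$$
Choose $T$, and then $N_0$, depending only on $b$, so that the parenthesis is positive. ∎

**Theorem 2 (Saturation rule).** *Let Assumption 1 hold.*

*(a) Every input with $\lambda_i<\gamma_N-\varepsilon_N$ is stable.*

*(b) If Assumption 2 holds and $N\ge N_0(b)$, every input with $\lambda_i<\gamma_N$ is stable.*

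*(c) If $\sum_i\lambda_i>N\gamma_N$, the switch is not stable.*

*Proof.* Give $\mathbb Z_+\cup\{\infty\}$ its compact topology. The chain $(Z_t,(A(t+s))_{s\ge0})$ then has a weakly continuous kernel. Its first component lies in a compact space and its second has a fixed law. So its time-averaged laws are tight, and each limit point $\pi$ is a stationary regime. For (a) and (b), it suffices to show that $\pi(L_i=\infty)=0$ for every such $\pi$.

Let $g_M$ be the expected one-step increment of $(L_i-M)^+$, given the state of this chain. For $L_i>M$ it equals $A_i(0)-\mathrm E[S_i(0)\mid Z_0]$, so it extends continuously to $L_i=\infty$. Also $|g_M|\le1+A_i(0)$, which gives uniform integrability.

The expected increments over any horizon add up to at least $-L_i(0)$, so $\mathrm E_\pi g_M\ge0$. Letting $M\to\infty$,
$$\mathrm E_\pi[A_i(0)-S_i(0);\,L_i=\infty]\ge0.\tag{22}$$

Suppose that $\pi(L_i=\infty)>0$, and let $\pi'$ be $\pi$ conditioned on this invariant event. The arrival marginal of $\pi'$ is shift invariant and absolutely continuous with respect to an ergodic law, so it equals that law. Thus $\pi'$ is a stationary regime with input $i$ saturated, and (22) gives $\theta_i\le\lambda_i$ under $\pi'$. In case (a), this contradicts Theorem 1(a).

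In case (b), note that $Z_t$ depends only on earlier arrivals and on independent variables. Assumption 2 then gives, for every continuous $g\ge0$,
$$\mathrm E\Big[g(Z_t)\sum_{s=t}^{t+m-1}A_j(s)\Big]\le(0.586\,m+b)\,\mathrm Eg(Z_t).$$
This inequality passes to time averages and, by lower semicontinuity, to $\pi$. So (19) holds under $\pi$. It also holds under $\pi'$, because the conditioning event is determined by $Z_0$. This contradicts Theorem 1(b).

For (c), suppose that the switch is stable. Then all queues are finite under $\pi$. The increment $A_i(0)-S_i(0)$ of a finite stationary sequence is integrable, so it has mean zero. Thus $\theta_i=\lambda_i$ for all $i$, and Proposition 1 gives $\sum_i\lambda_i\le N\gamma_N$. ∎

**Corollary 1 (Exact threshold).** *Suppose that all inputs have rate $\lambda$, and that $\mathrm E[A_j[m]\mid A(s),s<0]\le\lambda m+b$ for all $j$ and $m$. For all $N$ larger than a constant depending only on $b$, the switch is stable if $\lambda<\gamma_N$ and is not stable if $\lambda>\gamma_N$.*

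*Proof.* By Proposition 2, $\gamma_N<0.586$ for large $N$. So $\lambda<\gamma_N$ implies Assumption 2, and Theorem 2 applies. ∎

## 7 Examples

**Example 1 (Correlated batches).** Let the vectors $A(t)$ be independent and identically distributed, with any joint law and a common finite mean $\lambda$. Corollary 1 applies with $b=0$. A single size bound therefore covers all these laws, including batches of infinite variance that arrive at all inputs simultaneously.

**Example 2 (On–off sources).** Let each source emit one packet per slot while on. Suppose it turns on with probability $p>0$ and off with probability $p'>0$, where $p+p'\le1$. The sources may be independent or fully synchronized. Given the arrivals before time 0, the mean of $A_j(t)$ exceeds $\lambda=p/(p+p')$ by at most $(1-p-p')^{t+1}$. Corollary 1 applies with $b=1/(p+p')$.

More generally, arrivals modulated by a finite irreducible Markov chain admit a finite $b$, by the Poisson equation of that chain. When the resulting model is an irreducible countable chain, Definition 1 implies positive recurrence.

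**Example 3 (Regulated and long-range dependent sources).** Stationary ergodic sources shaped by leaky buckets of rate below $\gamma_N$ and depth $b$ satisfy Assumption 2 for large $N$, whatever their mutual dependence. On–off sources with heavy-tailed activity periods may violate it. Theorem 2(a) still applies to them, so their threshold also tends to $2-\sqrt2$.

## 8 Conclusions

We have proved the saturation rule for large FIFO input-queued switches with general arrivals. For all stationary ergodic traffic, each input is guaranteed the saturation throughput up to an error that vanishes with the size of the switch. With bounded expected bursts, the threshold is exact for every sufficiently large size. Although the switch is not monotone, hazard rates at a typical output are. This suffices to show that an idle slot costs the idling input more than it costs the switch.

Several questions remain open. The argument does not cover small switches or the boundary $\lambda=\gamma_N$, and we do not know whether $\varepsilon_N$ can be taken to be zero without Assumption 2. It would also be of interest to determine the full stability region when some rates exceed $\gamma_N$, and to treat nonuniform or correlated destinations.

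## Appendix: Proofs of the technical estimates

Throughout, $\mathcal G_t$ denotes the history before the random choices of slot $t$.

### A.1 Congestion estimates

*Proof of Lemma 2.* Changing one fresh request changes the number of unrequested outputs by at most one. The same holds for the number of outputs with at most one request. By Efron–Stein, the corresponding fractions have variance $O(1/N)$, so it suffices to estimate their means.

Let $p_0,p_1,p_2$ be the fractions of outputs with $Q_\beta(0)=0$, $Q_\beta(0)=1$ and $Q_\beta(0)\ge2$. Put $\rho=F_0/N$ and $s=1-p_1-2p_2$. By (2), $2p_1+3p_2\le1$. Hence
$$p_0\ge\tfrac12,\qquad s\ge\tfrac13,\qquad\rho\le s\le p_0.$$
Up to $O(1/N)$, the mean fraction of unrequested outputs is
$$p_0e^{-\rho}\ge p_0e^{-p_0}\ge\tfrac12e^{-1/2}>0.303.\tag{23}$$
This proves the first claim.

Up to $O(1/N)$, the mean fraction of outputs with at most one request is
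$$\big(p_0(1+\rho)+p_1\big)e^{-\rho}\ge\Big(p_0+\frac{p_1}2\Big)(1+\rho)e^{-\rho}\ge\frac{(1+s)^2}2e^{-s}\ge\frac89e^{-1/3}>0.636.$$
Here we used that $p_0+p_1/2=(1+s)/2$, that $(1+x)e^{-x}$ decreases, and that $(1+x)^2e^{-x}$ increases on $[0,1]$.

So with probability $1-o(1)$, the value of $p_0$ at time 1 is at least $0.636$. Since $0.636\,e^{-0.636}>0.336$, the first inequality of (23), applied to slot 1, proves the second claim. ∎

*Proof of Lemma 3.* (i) The process
$$M_k=\prod_{t<k}(3/2)^{a_\beta(t)}\Big(1+\frac1{2N}\Big)^{-F_t}$$
is a martingale of mean one. Let $\widetilde{\mathrm P}$ have density $M_k$, and let $J$ count the slots $t<k$ with $B_t>0.664N$. By (1),
$$\sum_{t<k}F_t=R_k-R_0+\sum_{t<k}B_t\le N(1+0.664k+J).$$
Therefore
$$\mathrm E_zY_k\le e^{1/2}\big(\tfrac23e^{0.332}\big)^k\,\widetilde{\mathrm E}e^{J/2}.$$

Each factor of $M_k$ has conditional second moment at most $e^{5/4}$. By Cauchy–Schwarz and Lemma 2, $\widetilde{\mathrm P}(B_t>0.664N\mid\mathcal G_{t-1})=o(1)$ for $t\ge1$. Separate the odd and even slots by Cauchy–Schwarz, and condition successively within each class. This gives $\widetilde{\mathrm E}e^{J/2}\le e^{1/2}(1+o(1))^k$, with $o(1)$ independent of $k$. Since $\frac23e^{0.332}<0.9292<q$, the claim follows.

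(ii) Let $\omega(t)$ be the destination variable of a tracer. Then
$$\mathrm E_z\big[(3/2)^{a_\beta(t)}\mathbf 1_{\{\omega(t)=\beta\}}\mid\mathcal G_t\big]\le C/N.$$
Applying (i) before and after slot $t$, and summing over $t$, we get
$$\mathrm E_z[Y_k;\ \omega(t)=\beta\text{ for some }t<k]\le Ckq^k/N.\tag{24}$$

For each $\beta$, let $k\le T$ be maximal such that $\beta$ is requested in all the slots $T-k,\dots,T-1$. By (1),
$$(3/2)^{Q_\beta(T)}=(3/2)^{Q_\beta(T-k)}\prod_{t=T-k}^{T-1}(3/2)^{a_\beta(t)-1}.$$

If $k<T$, then $Q_\beta(T-k)=0$, and a tracer blocked at $\beta$ at time $T$ must have drawn $\beta$ during these $k$ slots. Keep only the event $E_k$, condition on $\mathcal G_{T-k}$, and use (i) and (24). After summing over $\beta$, this value of $k$ contributes at most $C(k+1)q^k\mathrm P_z(E_k)$.

If $k=T$, the tracer may also have been blocked at $\beta$ initially. The same estimates bound this contribution by $C(T+1)q^T\Psi(0)$. ∎

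*Proof of Lemma 4.* By Lemma 3, $\mathrm E_z\Psi(1)\le C\Psi(0)$. We may therefore restart at time 1, when both tracers are active. The same lemma gives absolute constants $b_0,T_1$ such that
$$\mathrm E_z\Psi(T)\le\tfrac12\Psi(0)+b_0\qquad\text{for all }T\ge T_1.$$

If $\Psi(0)\le4b_0$, then $n(0),n'(0)\le m$ for an absolute integer $m$. Consider the event that, in each of the slots $0,\dots,m$:

- every fresh request of a tracer goes to an output requested by nobody else;
- no other fresh request goes to the output of a tracer.

At least half of the outputs have no blocked input, and $(1-2/N)^N$ is bounded away from zero. So this event has probability at least an absolute $p>0$. On it, both tracers are served in slot $m$, and hence $\tau\le m+1$.

Take $T_0=\max(T_1,m+1)$ and $G=\Psi+2b_0/p$. Then
$$\mathrm E_z[G(T_0);\,\tau>T_0]\le\begin{cases}\frac12\Psi(0)+2b_0/p-b_0,&\Psi(0)\le4b_0,\\[2pt]\frac34\Psi(0)+2b_0/p,&\Psi(0)>4b_0.\end{cases}$$
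Both expressions are at most $\varrho_0G(0)$ for an absolute $\varrho_0<1$. Iterating proves the lemma. ∎

*Proof of Proposition 2.* Start the saturated switch from $Q(0)=0$, so that $\mathrm E\Phi(t)\le C$ by Lemma 3. For $t\le T$ and given $\mathcal G_t$, the variable $g=\mathrm E[B_T\mid\mathcal G_{t+1}]$ is a function of the fresh destinations in slot $t$.

Resample one of these destinations. As in (3), the two versions of that input may be treated as yielding probes attached to the other inputs. The change in $g$ is the conditional mean of the difference between their service indicators in slot $T$. Its absolute value is at most the conditional probability that the probes have not been simultaneously free at any time in $(t,T]$.

Efron–Stein and Lemma 4 now give $\operatorname{Var}(g\mid\mathcal G_t)\le CN\varrho^{T-t}\Phi(t)$. Summing these martingale increments, $\operatorname{Var}B_T\le CN$. Since $R_{T+1}=N-B_T$, in steady state we have $\operatorname{Var}R\le CN$.

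Finally, count the pairs of inputs that wait at a common output. In each slot, fresh requests create $\big(\binom N2-\binom{R_t}2\big)/N$ such pairs on average, and services remove $R_{t+1}$ of them. In steady state,
$$2N\,\mathrm ER=N(N-1)-\mathrm E[R(R-1)].$$
With $r=\mathrm ER/N=1-\gamma_N$, this reads $r^2+2r=1+O(1/N)$. Hence $r=\sqrt2-1+O(1/N)$. ∎

### A.2 Proof of Lemma 6

Let $\widehat\nu_t$ be the empirical law, over $\beta$, of the path $(Q_\beta(0),a_\beta(0),\dots,a_\beta(t-1))$. Let $\nu_t$ be the product of $\widehat\nu_0$ and the Poisson laws with means $\rho_0,\dots,\rho_{t-1}$.

Fix a path $x$ and an integer $l$. Given $\mathcal G_t$, the variable $\widehat\nu_{t+1}(x,l)$ has mean $\widehat\nu_t(x)\,e^{-\rho_t}\rho_t^l/l!+O(1/N)$. By Efron–Stein, its variance is $O(1/N)$. By induction,
$$\mathrm E_z|\widehat\nu_T(x)-\nu_T(x)|\le CT/\sqrt N\quad\text{for every path }x.$$

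Each coordinate has mean at most one under both laws. Under either law, the paths with some coordinate above $M$ therefore have mass at most $(T+1)/M$. Hence
$$\mathrm E_z\|\widehat\nu_T-\nu_T\|_1\le\frac{CT(M+1)^{T+1}}{\sqrt N}+\frac{2(T+1)}M.$$
The quantities $\widehat H(s,t)$ and $H(s,t)$ are the integrals of the same $[0,1]$-valued function of the path under $\widehat\nu_T$ and $\nu_T$. Letting $N\to\infty$ and then $M\to\infty$ completes the proof. ∎
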